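\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\vp}{\varphi}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Singular Sets for Broken Equations]{A Short Proof of the Structure Theorem for Singular Sets of Broken Equations with Dini Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S. Kim's structure theorem for the singular set of weak solutions to
\begin{equation*}
\ddiv(a_+\nabla u^+ - a_-\nabla u^-)=0,
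\end{equation*}
where the matrices $a_+$ and $a_-$ are uniformly elliptic, Dini continuous and proportional at each point. The analysis reduces to one inequality, obtained by summing Taylor polynomials of harmonic replacements. This inequality yields the Lipschitz bound, the integrality of the vanishing order and the rate of convergence to the blow-up. As a supplement, we also recover Kim's estimate for the measure of the nodal set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:intro}

The subject of this note is the zero set of weak solutions to the broken quasilinear equation
\begin{equation}\label{eq:main}
\ddiv(a_+\nabla u^+ - a_-\nabla u^-)=0\quad\text{in }B_1\subset\R^n.
\end{equation}
Here $u^\pm=\max\{\pm u,0\}$, the matrices $a_\pm$ are uniformly elliptic with a Dini modulus of continuity $\omega$, and $a_-=\kappa a_+$ for a scalar function $\kappa$.

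The main result of Kim \cite{Kim} is a structure theorem for the singular set, where $u$ vanishes to order higher than one \cite[Theorem 5.1]{Kim}. It says that the vanishing order at a singular point is an integer or is infinite. It also says that the singular points of finite order split into strata indexed by $j=0,\dots,n-2$, the $j$-th of which lies in countably many $j$-dimensional $C^{1,\omega_1}$-manifolds, for an explicit modulus $\omega_1$. Our purpose is to give a simpler proof of this theorem (Theorem \ref{theorem:sing}), with the same hypotheses and the same $\omega_1$.

The difficulty is to pass from $u=o(r^d)$ to $u=O(r^{d+1})$. Freezing the coefficients gains a factor $\omega(r)$. For H\"older coefficients, finitely many such gains make up a full power of $r$, but for Dini coefficients they need not. In \cite{Kim} this is overcome by one iteration over scales for $d=1$, and by a second one, nested in an induction on $d$, for higher orders. Each step of the latter applies the result of the previous order to a rescaled remainder, and then calls on a compactness lemma to find a harmonic approximation with prescribed vanishing order.

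Our observation is that the approximations need not vanish at all. We take the ordinary harmonic replacements on all dyadic balls, and let $P$ be the limit of their Taylor polynomials of degree $d$. If $\vp(s)$ is the size of the solution at scale $s$ divided by $s^d$, then its distance to $P$ at scale $r$, divided by $r^d$, is controlled by
\begin{equation*}
F(r)=r+\sum_{s\text{ dyadic}}\omega(s)\vp(s)\min\{1,r/s\}.
\end{equation*}
When $\vp$ is bounded, $F=O(\omega_1)$, which is the desired expansion. When moreover $P=0$, we have $\vp\le CF$. The concavity of $F$ then allows the small scales in the sum to be absorbed, so that $F=O(r)$, which is the missing power. This is Proposition \ref{proposition:key}. It holds for negative $d$ too, so the induction starts from the finiteness of the energy and proves Lipschitz regularity on the way.

No compactness argument is involved, and the only elliptic theory used is the Dirichlet problem and the interior derivative estimates for constant coefficients. The geometric part is also shortened. We apply the first-order Whitney theorem to the linear maps $\xi\mapsto\xi\cdot\nabla P$, whose kernels define the strata. This replaces the extension of order $d$ and the rank lemma \cite[Lemma 5.11]{Kim}.

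Let us describe the earlier work on which we draw. Expansions at a zero, and the strategy of raising the order one integer at a time, go back to Hartman and Wintner \cite{HW} and Bers \cite{Bers}. The structure theorem for linear equations is due to Han \cite{Han}. Kim, Lee and Shahgholian \cite{KLS} treated broken equations with H\"older coefficients, and the corrected function $u^+-\kappa(z)u^-$ used below is theirs. The use of Whitney's theorem together with the implicit function theorem is taken from \cite{Kim}, and is familiar from obstacle problems \cite{Caf,GP}.

Telescoping solutions of frozen equations over dyadic balls is the device behind Wang's proof of the Schauder estimates \cite{Wang}; see also \cite{Li}. Absorbing a small Dini sum is a known way to obtain gradient bounds, as in \cite{DK}. Two later papers are close to ours. Kenig and Zhao \cite{KZ} expand harmonic functions at the boundary of a Dini domain, using a monotone frequency function and the Taylor series of the fundamental solution. Jiang and Wang \cite{JW} prove quantitative uniqueness of tangent maps for linear equations with Dini coefficients under a doubling assumption, by harmonic approximation and projection with summable errors. The absorption step above needs neither a frequency function nor doubling.

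The note is organised as follows. Section \ref{section:notation} fixes the notation. Section \ref{section:reg} contains the key proposition and the Lipschitz bound, and Section \ref{section:sing} completes the proof of the structure theorem. Section \ref{section:nodal} is a supplement, not used before it, in which we recover the measure estimate \cite[Theorem 7.1]{Kim}.

\section{Notation and Assumptions}\label{section:notation}

Let $n\ge2$. We fix a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(r)/r$ is nonincreasing and integrable on $(0,1)$, and we set
\begin{equation*}
\omega_1(r)=\int_0^1\omega(s)\min\Big\{1,\frac rs\Big\}\frac{ds}s\qquad(r>0).
\end{equation*}
For $r\le1$ this equals $\int_0^r s^{-1}\omega(s)\,ds+r\int_r^1s^{-2}\omega(s)\,ds$, the modulus in \cite{Kim}. It is concave and nondecreasing, it tends to $0$ with $r$, and $r\omega(1)\le\omega(r)\le\omega_1(r)$ for $r\le1$.

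Throughout, $R\in(0,1)$ is arbitrary and $\cD=\{R,R/2,R/4,\dots\}$. Since $\omega(s)\le2\omega(t)$ for $t\in[s/2,s]$, comparison with the integral gives
\begin{equation}\label{eq:sum}
\sum_{s\in\cD}\omega(s)\min\Big\{1,\frac rs\Big\}\le3\omega_1(r).
\end{equation}

The symmetric matrices $a_\pm$ are always assumed to satisfy the following in $B_1$.
\begin{enumerate}[(i)]
\item (Ellipticity) $\lambda I\le a_\pm\le\lambda^{-1}I$, where $\lambda\in(0,1)$.
\item (Regularity) $|a_\pm(x)-a_\pm(y)|\le\omega(|x-y|)$ for $0<|x-y|\le1$.
\item (Structure) $a_-=\kappa a_+$ for a positive function $\kappa$.
\end{enumerate}
It follows that $\lambda^2\le\kappa\le\lambda^{-2}$ and $|\kappa(x)-\kappa(y)|\le C\omega(|x-y|)$. Unless stated otherwise, $C$ depends only on $n$, $\lambda$, $\omega$, $R$ and the integer $d$ under discussion.

By $u\in W^{1,2}(B_1)$ we denote a weak solution to \eqref{eq:main}. Its corrected version, centred at $z\in B_1$, is
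\begin{equation*}
v_z(x)=u^+(z+x)-\kappa(z)u^-(z+x).
\end{equation*}
Up to a factor $\lambda^{\pm2}$, $|v_z|$ and $|\nabla v_z|$ are comparable a.e.\ with $|u(z+\cdot)|$ and $|\nabla u(z+\cdot)|$ respectively. For a constant matrix $a$, a function $h$ is $a$-harmonic if $\ddiv(a\nabla h)=0$. Finally, we write
\begin{equation*}
\norm{w}_r=\Big(r^{-n}\int_{B_r}|w|^2\Big)^{1/2},\qquad [w]_r=r\norm{\nabla w}_r .
\end{equation*}
Both are proportional to $r^d$ if $w$ is homogeneous of degree $d$. The zero polynomial counts as homogeneous of every degree.

\section{Approximation and Interior Regularity}\label{section:reg}

In this section we prove the key proposition. Its first consequence is the following bound, which gives a pointwise meaning to the nodal set.

\begin{theorem}\label{theorem:Lip}
The solution $u$ is locally Lipschitz, and
\begin{equation}\label{eq:Lip}
[v_z]_r\le Cr\norm{\nabla u}_{L^2(B_1)}\quad\text{for }|z|\le1-R,\ 0<r\le R.
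\end{equation}
\end{theorem}

The proposition concerns any function that is nearly harmonic on the balls about one point.

\begin{proposition}\label{proposition:key}
Let $a$ be a constant symmetric matrix with $\lambda I\le a\le\lambda^{-1}I$, and let $v\in W^{1,2}(B_R)$. Assume that for each $s\in\cD$ there is an $a$-harmonic $h_s\in W^{1,2}(B_s)$ with
\begin{equation}\label{eq:near}
[v-h_s]_s\le\Lambda\omega(s)[v]_s .
\end{equation}
Let $d\in\Z$, and suppose that $[v]_r\le Mr^d$ for $0<r\le R$. Then there is a homogeneous $a$-harmonic polynomial $P$ of degree $d$, with $P=0$ when $d\le0$, such that for $0<r\le R$:
\begin{enumerate}[(i)]
\item $[v-P]_r\le CMr^d\omega_1(r)$;
\item if $P=0$, then $[v]_r\le CMr^{d+1}$.
\end{enumerate}
Here $C$ may also depend on $\Lambda$.
\end{proposition}

\begin{proof}
Since $[w]_r\le2^{n/2}[w]_s$ for $r\le s\le2r$, it suffices to consider $r\in\cD$. All sums below run over $s\in\cD$. Put $\vp(s)=s^{-d}[v]_s$, so that $\vp\le M$.

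For an $a$-harmonic function $g$ in $B_s$, let
\begin{equation*}
Tg=\sum_{1\le|\beta|\le d}\frac{\partial^\beta g(0)}{\beta!}x^\beta .
\end{equation*}
This polynomial is $a$-harmonic, and it is zero if $d\le0$. Taylor's formula and the interior estimates $\sup_{B_{s/2}}|D^kg|\le C_ks^{-k}[g]_s$, $k\ge1$, give
\begin{equation}\label{eq:taylor}
\begin{aligned}
{}[Tg]_r&\le C(r/s)^{d}[g]_s&&\text{if }r\ge s,\\
[g-Tg]_r&\le C(r/s)^{d+1}[g]_s&&\text{if }r\le s.
\end{aligned}
\end{equation}
(For $d<0$, the second line follows from the case $d=0$.)

The function $g_s=h_{s/2}-h_s$ is $a$-harmonic in $B_{s/2}$. By \eqref{eq:near} and the triangle inequality,
\begin{equation}\label{eq:gs}
[g_s]_{s/2}\le Cs^d\omega(s)\vp(s),\qquad [h_R]_R\le CM.
\end{equation}
Hence $[Tg_s]_R\le CM\omega(s)$, which is summable by \eqref{eq:sum}. Therefore
\begin{equation*}
P=Th_R+\sum_sTg_s
\end{equation*}
converges in the finite-dimensional space of $a$-harmonic polynomials of degree at most $d$ without constant term. In $B_r$ we have $h_r=h_R+\sum_{s>r}g_s$, and so
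\begin{equation*}
v-P=(v-h_r)+(h_R-Th_R)+\sum_{s>r}(g_s-Tg_s)-\sum_{s\le r}Tg_s .
\end{equation*}
We estimate the first term by \eqref{eq:near}, and the others by \eqref{eq:taylor} and \eqref{eq:gs}. The result is
\begin{equation}\label{eq:key}
\frac{[v-P]_r}{r^d}\le C_0F(r),\qquad F(r):=Mr+\sum_s\omega(s)\vp(s)\min\Big\{1,\frac rs\Big\}.
\end{equation}
By \eqref{eq:sum}, $F(r)\le CM\omega_1(r)$, which proves (i). In particular $[P]_r\le[v]_r+[v-P]_r=O(r^d)$ as $r\to0$. Thus $P$ has no terms of degree below $d$, and is homogeneous.

Now let $P=0$, so that \eqref{eq:key} reads $\vp\le C_0F$ on $\cD$. From its definition, $F(r)$ is nondecreasing and $F(r)/r$ is nonincreasing. Hence, for all $r,s\in\cD$,
\begin{equation*}
\vp(s)\min\{1,r/s\}\le C_0F(s)\min\{1,r/s\}\le C_0F(r).
\end{equation*}
Choose $\rho>0$ with $C_0\sum_{s\le\rho}\omega(s)\le\frac12$. In the sum defining $F(r)$, use the last display for $s\le\rho$, and $\vp\le M$ for $s>\rho$. This gives
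\begin{equation*}
F(r)\le Mr+\frac12F(r)+Mr\sum_{s>\rho}\frac{\omega(s)}s .
\end{equation*}
As $F(r)$ is finite, we conclude that $\vp(r)\le C_0F(r)\le CMr$, which is (ii).
\end{proof}

The equation enters the proof of the structure theorem only through the next lemma.

\begin{lemma}\label{lemma:freeze}
If $|z|\le1-R$, then $v_z$ satisfies \eqref{eq:near} with $a=a_+(z)$ and $\Lambda=\lambda^{-3}$.
\end{lemma}

\begin{proof}
Let $h_s$ be the $a$-harmonic function with $\psi=v_z-h_s\in W^{1,2}_0(B_s)$. Below, $u$ and $a_\pm$ are evaluated at $z+x$ unless indicated. The structure condition gives $a\nabla v_z=a_+(z)\nabla u^+-a_-(z)\nabla u^-$. Testing the equations of $h_s$ and $u$ with $\psi$, we obtain
\begin{align*}
\lambda\int_{B_s}|\nabla\psi|^2&\le\int_{B_s}a\nabla v_z\cdot\nabla\psi\\
&=\int_{B_s}\big((a_+(z)-a_+)\nabla u^+-(a_-(z)-a_-)\nabla u^-\big)\cdot\nabla\psi\\
&\le\lambda^{-2}\omega(s)\int_{B_s}|\nabla v_z||\nabla\psi| .
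\end{align*}
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Lip}]
Trivially, $[v_z]_r\le\lambda^{-2}r^{-n}\norm{\nabla u}_{L^2(B_1)}$. Apply Proposition \ref{proposition:key}(ii) successively with $d=-n,\dots,0$, for which $P=0$ automatically. This yields \eqref{eq:Lip}. Letting $r\to0$ at Lebesgue points, we get $|\nabla u|\le C\norm{\nabla u}_{L^2(B_1)}$ a.e.\ in $B_{1-R}$.
\end{proof}

\section{Structure of Singular Set}\label{section:sing}

Following \cite{Kim}, we put $\Gamma_0(u)=\{u=0\}$ and, for integers $d\ge1$,
\begin{align*}
\Gamma_d(u)&=\Big\{z\in\Gamma_0(u):\lim_{r\to0}r^{-\frac n2-d}\norm{u}_{L^2(B_r(z))}=0\Big\},\\
\cS_d(u)&=\Big\{z\in\Gamma_0(u):0<\limsup_{r\to0}r^{-\frac n2-d}\norm{u}_{L^2(B_r(z))}<\infty\Big\}.
\end{align*}
The singular set is $\cS(u)=\Gamma_1(u)$, and $\cS_\infty(u)=\bigcap_d\Gamma_d(u)$ is the set of zeros of infinite order. We can now state the main theorem.

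\begin{theorem}[{\cite[Theorem 5.1]{Kim}}]\label{theorem:sing}
Let $a_\pm$ satisfy the assumptions of Section \ref{section:notation}, and let $u\in W^{1,2}(B_1)$ be a weak solution to \eqref{eq:main}. Then
\begin{equation}\label{eq:decomp}
\cS(u)=\bigcup_{d=2}^\infty\cS_d(u)\cup\cS_\infty(u)
\qquad\text{and}\qquad
\cS(u)\setminus\cS_\infty(u)=\bigcup_{j=0}^{n-2}\cS^j(u),
\end{equation}
where each $\cS^j(u)$ is contained in a countable union of $j$-dimensional $C^{1,\omega_1}$-manifolds.
\end{theorem}

Multiplying $u$ by a positive constant, we assume in this section that $\norm{\nabla u}_{L^2(B_1)}\le1$. We first continue the induction of Section \ref{section:reg} to positive $d$.

\begin{lemma}\label{lemma:expand}
Let $d\ge1$, $z\in\Gamma_{d-1}(u)$ and $|z|\le1-R$. There is a homogeneous $a_+(z)$-harmonic polynomial $P_z$ of degree $d$ such that, for $0<r\le R$,
\begin{equation}\label{eq:expand}
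[v_z]_r+\norm{v_z}_r\le Cr^d,\qquad\norm{v_z-P_z}_r\le Cr^d\omega_1(r).
\end{equation}
Moreover, $z\in\cS_d(u)$ if $P_z\ne0$, and $z\in\Gamma_d(u)$ if $P_z=0$.
\end{lemma}

\begin{proof}
If $w$ is locally Lipschitz in $B_R$ and $w(0)=0$, then $w(x)=\int_0^1x\cdot\nabla w(tx)\,dt$ for a.e.\ $x$. By Minkowski's inequality,
\begin{equation}\label{eq:radial}
\norm{w}_r\le\int_0^1[w]_{tr}\,\frac{dt}t .
\end{equation}
Suppose that $[v_z]_r\le Cr^d$, as is true for $d=1$ by \eqref{eq:Lip}. Proposition \ref{proposition:key}(i) provides $P_z$, and \eqref{eq:radial} with $w=v_z$ and $w=v_z-P_z$ gives \eqref{eq:expand}. Hence $r^{-d}\norm{v_z}_r\to\norm{P_z}_1$ as $r\to0$, which proves the last assertion. In particular, if $z\in\Gamma_d(u)$ then $P_z=0$, and Proposition \ref{proposition:key}(ii) gives $[v_z]_r\le Cr^{d+1}$. The lemma follows by induction on $d$.
\end{proof}

By \eqref{eq:expand}, $\norm{P_z}_1\le C$. Also, $P_z$ is the limit of $r^{-d}v_z(r\,\cdot)$ in $L^2(B_1)$, so it does not depend on $R$.

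\begin{proof}[Proof of Theorem \ref{theorem:sing}]
Lemma \ref{lemma:expand} shows that $\Gamma_{d-1}(u)\setminus\Gamma_d(u)=\cS_d(u)$. This is the first identity in \eqref{eq:decomp}.

Let $d\ge2$, and let $Y$ be the space of homogeneous polynomials of degree $d-1$, with the norm $\norm{\cdot}_1$. For $z\in\Gamma_{d-1}(u)$, define the linear map
\begin{equation*}
L_z:\R^n\to Y,\qquad L_z\xi=\xi\cdot\nabla P_z .
\end{equation*}
Set $\cS_d^j(u)=\{z\in\cS_d(u):\dim\ker L_z=j\}$ and $\cS^j(u)=\bigcup_{d\ge2}\cS_d^j(u)$. If $\dim\ker L_z\ge n-1$, then $P_z=c(e\cdot x)^d$ for a unit vector $e$. Such a polynomial is $a_+(z)$-harmonic only if $c=0$. Hence only $j\le n-2$ occurs, and the second identity in \eqref{eq:decomp} holds.

It remains to cover $\cS_d^j(u)\cap K$, where $K=\Gamma_{d-1}(u)\cap\overline{B_{1-R}}$. The set $K$ is compact, because the bound $\norm{u}_{L^2(B_r(z))}\le Cr^{n/2+d}$ from \eqref{eq:expand} passes to limits in $z$. Let $y,z\in K$ with $0<r=|y-z|\le R/2$, and put
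\begin{equation*}
Q(x)=P_z(x+y-z)-P_y(x).
\end{equation*}
Since $v_z(x+y-z)-v_y(x)=(\kappa(y)-\kappa(z))u^-(y+x)$, we deduce from \eqref{eq:expand} that
\begin{equation*}
\norm{Q}_r\le C\norm{v_z-P_z}_{2r}+C\omega(r)\norm{v_y}_r+\norm{v_y-P_y}_r\le Cr^d\omega_1(r).
\end{equation*}
By scaling and equivalence of norms on polynomials of degree at most $d$, the homogeneous part $Q_k$ of degree $k$ satisfies $r^k\norm{Q_k}_1\le C\norm{Q}_r$. Now $Q_d=P_z-P_y$ and $Q_{d-1}=L_z(y-z)$. Therefore
\begin{equation}\label{eq:whitney}
|L_z-L_y|\le C\omega_1(|y-z|),\qquad\norm{L_z(y-z)}_1\le C|y-z|\,\omega_1(|y-z|).
\end{equation}
These bounds also hold for $|y-z|>R/2$, since $L$ is bounded on $K$.

We use the Whitney--Glaeser extension theorem \cite{Whi,Gla}, to first order and with zero prescribed values. It states that if $K$ is compact, $\omega_1$ is a concave modulus, and linear maps $L_z$ into a finite-dimensional space $Y$ satisfy \eqref{eq:whitney} on $K$, then there is $G\in C^{1,\omega_1}(\R^n;Y)$ with
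\begin{equation*}
G(z)=0\quad\text{and}\quad DG(z)=L_z\qquad\text{for all }z\in K.
\end{equation*}

Let $z\in\cS_d^j(u)\cap K$, and let $\pi$ be a linear projection of $Y$ onto the range of $L_z$, which has dimension $n-j$. Then $\pi\circ G$ vanishes on $K$ and has surjective differential at $z$. By the implicit function theorem, its zero set near $z$ is a $j$-dimensional $C^1$-graph. The derivative of the graphing function is a smooth function of $DG$ along the graph, so the graph is of class $C^{1,\omega_1}$. Countably many such neighbourhoods cover $\cS_d^j(u)\cap K$. Taking the union over $d\ge2$ and $R=\frac12,\frac13,\dots$ completes the proof.
\end{proof}

\begin{remark}
The strata are the same as in \cite{Han,Kim}. Indeed, a nonzero $P_z$ vanishes to order $d$ at $\xi$ exactly when $P_z(\xi+\cdot)=P_z$, that is, when $\xi\in\ker L_z$.
\end{remark}

\section{Measure of Nodal Set}\label{section:nodal}

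The case $d=1$ of Proposition \ref{proposition:key} also supplies the regularity needed for the measure estimate. As in \cite{Kim}, the covering scheme is that of Hardt and Simon \cite{HS} and Han and Lin \cite{HL}.

\begin{theorem}[{\cite[Theorem 7.1]{Kim}}]\label{theorem:meas}
For each $N\ge1$ there is $\delta>0$, depending only on $n$, $\lambda$, $\omega$ and $N$, with the following property. Suppose that $a_\pm$ oscillate by at most $\delta$ in $B_1$, as they do if $2\omega(1)\le\delta$. If $u\not\equiv0$ and
\begin{equation}\label{eq:freq}
r\int_{B_r(z)}|\nabla u|^2\le N\int_{\partial B_r(z)}u^2\quad\text{whenever }\overline{B_r(z)}\subset B_1,
\end{equation}
then $H^{n-1}(\{u=0\}\cap B_{1/2})\le CN$, where $C$ depends only on $n$ and $\lambda$.
\end{theorem}

Like \cite{Kim}, we rely on the classical bound for harmonic functions \cite{DF,Lin}. If $h\not\equiv0$ is harmonic in $B_2$ and $N\ge1$, then
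\begin{equation}\label{eq:harm}
\norm{h}_{L^2(B_2)}\le2^N\norm{h}_{L^2(B_1)}\ \Longrightarrow\ H^{n-1}(\{h=0\}\cap B_{1/2})\le C(n)N.
\end{equation}

\begin{lemma}\label{lemma:V}
For any weak solution $u$ to \eqref{eq:main}, the field $\nabla u^+-\kappa\nabla u^-$ has a continuous representative $Vu$, and
\begin{equation*}
\norm{u}_{W^{1,\infty}(B_{1-R})}+\norm{Vu}_{C^{0,\omega_1}(B_{1-R})}\le C\norm{u}_{L^2(B_1)}.
\end{equation*}
\end{lemma}

\begin{proof}
By Caccioppoli's inequality on a slightly smaller ball, it suffices to bound $\nabla u$ and $Vu$ when $\norm{\nabla u}_{L^2(B_1)}\le1$. The bound on $\nabla u$ is Theorem \ref{theorem:Lip}. For $|z|\le1-R$, Proposition \ref{proposition:key}(i) with $d=1$ gives a vector $Vu(z)$ with $|Vu(z)|\le C$ and $\norm{\nabla v_z-Vu(z)}_r\le C\omega_1(r)$. At Lebesgue points of $\nabla u^\pm$, this forces $Vu=\nabla u^+-\kappa\nabla u^-$. For $r=|y-z|\le R/2$, averaging over $B_r(y)\subset B_{2r}(z)$ gives
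\begin{align*}
|Vu(y)-Vu(z)|&\le C\norm{\nabla v_z-Vu(z)}_{2r}+C\omega(r)\norm{\nabla v_y}_r+C\norm{\nabla v_y-Vu(y)}_r\\
&\le C\omega_1(r).\qedhere
\end{align*}
\end{proof}

\begin{remark}
A right-hand side $\ddiv f$, with $A=\norm{f}_{C^{0,\omega}(B_1)}<\infty$, can be included. The computation in Lemma \ref{lemma:freeze} then gives $[v_z-h_s]_s\le C\omega(s)([v_z]_s+As)$. So the pair $(v_z,Ax_1)$ satisfies \eqref{eq:near} with the comparison $(h_s,Ax_1)$. The proof of Proposition \ref{proposition:key} applies unchanged to vector-valued $v$. Hence Lemma \ref{lemma:V} holds with $\norm{u}_{L^2(B_1)}+A$ on the right, which recovers \cite[Theorem 3.1]{Kim}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theorem:meas}]
In this proof, $C$ and $C_1$ depend only on $n$ and $\lambda$.

\emph{Step 1: doubling.} Let $m(t)=\norm{u(z+t\,\cdot)}_{L^2(\partial B_1)}$. For $r/2\le s\le r$, integration along rays and \eqref{eq:freq} give
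\begin{equation*}
|m(r)-m(s)|^2\le(r-s)s^{1-n}\int_{B_r(z)}|\nabla u|^2\le2^{n-1}N\Big(1-\frac sr\Big)m(r)^2 .
\end{equation*}
Thus $m(r)\le2m(s)$ if $1-s/r\le2^{-n-1}/N$. Repeating this at most $CN$ times, we get $m(r)\le2^{CN}m(r/2)$. Integrating in $r$,
\begin{equation}\label{eq:double}
\norm{u}_{L^2(B_{2r}(z))}\le2^{CN}\norm{u}_{L^2(B_r(z))}\quad\text{whenever }B_{2r}(z)\subset B_1.
\end{equation}
In particular, $u$ does not vanish identically on any ball.

\emph{Step 2: one covering.} We claim that, for suitable $C_1$ and $\delta$, there are finitely many balls $B_{r_i}(x_i)$ with
\begin{equation}\label{eq:balls}
|x_i|\le\tfrac12,\qquad r_i\le\tfrac14,\qquad\sum_i(2r_i)^{n-1}\le\tfrac12,
\end{equation}
outside of which $\{u=0\}\cap B_{1/2}$ has $H^{n-1}$-measure at most $C_1N$.

Suppose that this fails for solutions $u_k$ with $\delta=1/k$ and $\norm{u_k}_{L^2(B_1)}=1$. Along a subsequence, $a_{k,+}$ and $\kappa_k$ converge uniformly to constants $a$ and $\kappa_0$. By Lemma \ref{lemma:V}, we may also assume that $w_k=u_k^+-\kappa_0u_k^-$ and $Vu_k$ converge locally uniformly. Let $h=\lim w_k$. Since $\nabla w_k-Vu_k=(\kappa_k-\kappa_0)\nabla u_k^-$, we have $\nabla w_k\to\nabla h$ in $L^\infty_{loc}$. Since $\ddiv(a_{k,+}Vu_k)=0$, the limit $h$ is $a$-harmonic. By \eqref{eq:double}, $h$ is nontrivial, and it satisfies \eqref{eq:double} with a larger $C$.

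Let $Z=\{h=0\}\cap\overline{B_{1/2}}$. Applying \eqref{eq:harm} to $h(z+\frac18(\lambda a)^{1/2}x)$ for at most $C$ points $z\in\overline{B_{1/2}}$, we find $H^{n-1}(Z)\le CN$. Being analytic, $h$ has no zero of infinite order. So the compact set $Z\cap\{\nabla h=0\}$ is $H^{n-1}$-null by Theorem \ref{theorem:sing}, and it can be covered by finitely many balls satisfying \eqref{eq:balls}.

The remaining part $Z'$ of $Z$ is compact, and $|\nabla h|\ge\eta$ on $Z'$ for some $\eta>0$. By the definition of Hausdorff measure, $Z'$ is covered by finitely many balls $B_{s_l}(y_l)\subset B_{3/4}$ with $y_l\in Z'$ and $\sum_ls_l^{n-1}\le CN$. We take them so small that $|\nabla h-\nabla h(y_l)|\le\eta/4$ in $B_{s_l}(y_l)$.

For large $k$, the two families of balls cover $\{u_k=0\}\cap\overline{B_{1/2}}$, and $|\nabla w_k-\nabla h(y_l)|\le\eta/2$ a.e.\ in $B_{s_l}(y_l)$. Any two zeros $x,x'$ of $u_k$ in this ball then satisfy
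\begin{equation*}
|\nabla h(y_l)\cdot(x-x')|\le\tfrac12|\nabla h(y_l)|\,|x-x'|.
\end{equation*}
These zeros therefore lie on a $1$-Lipschitz graph, and have measure at most $Cs_l^{n-1}$. Summing over $l$ shows that $u_k$ satisfies the claim if $C_1$ was chosen large enough, a contradiction.

\emph{Step 3: repetition.} Each function $u(x_i+2r_i\,\cdot)$ again satisfies the hypotheses of the theorem, so Step 2 can be repeated in every $B_{r_i}(x_i)$. Let $U_k$ be the union of the balls of generation $k$, with $U_0=B_{1/2}$. The $(n-1)$-th powers of their diameters sum to at most $2^{-k}$. Hence $\bigcap_kU_k$ is $H^{n-1}$-null, and
\begin{equation*}
H^{n-1}(\{u=0\}\cap U_k\setminus U_{k+1})\le2^{-k}C_1N.
\end{equation*}
Summing over $k$ gives $H^{n-1}(\{u=0\}\cap B_{1/2})\le2C_1N$.
\end{proof}

\end{document}
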